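# The sharp constant for clique factors in random induced subgraphs of regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Wei and Yang proved that, for large $n$, at least a $(40r^2)^{-r}$ fraction of the vertex subsets of any $((r-1)n+1)$-regular graph on $rn$ vertices induce a graph with a $K_r$-factor. We show that the optimal constant is $\theta_r/r$, where $\theta_r$ is the normalised solid angle at a vertex of the regular $(r-1)$-simplex. For triangle factors this is $1/18$. We also determine the structure of the extremal graphs. More generally, we find the asymptotic minimum for every degree above the Hajnal–Szemerédi threshold and every fixed sampling probability. The general answer has a phase transition between two different constructions.

## 1. Introduction

### Previous results

Draganić, Keevash and Müyesser [1] proved that, for large $n$, at least half of the vertex subsets of an $(n+1)$-regular graph on $2n$ vertices induce Hamiltonian graphs. They conjectured that for each $r\ge2$ there is $c>0$ such that every $((r-1)n+1)$-regular graph on $rn$ vertices has at least $c2^{rn}$ subsets inducing a graph with a $K_r$-factor. They suggested that the optimal $c$ is $1/r^2$, attained by slightly unbalanced complete $r$-partite graphs with a factor added to the largest part.

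Sun, Wei and Yang [5] proved the conjecture for large $n$ with $c=(40r^2)^{-r}$. They observed that the suggested graphs in fact force $c<1/r^2$ when $r\ge3$. They also stated the lower bound $(p^2/20r^2)^r$ for sampling probability $p$, and asked what happens for general degrees and general $p$. To our knowledge these are the best previous bounds. Related work on cycles appears in [3, 4].

### New results

Let $g_1,\dots,g_r$ be independent standard normal variables and let $Y_i=g_i-\frac1r\sum_jg_j$. Define
$$\Theta(a)=\mathbb P(Y_2,\dots,Y_r\le a),\qquad \theta_r=\Theta(0),\qquad \Psi(\kappa)=\mathbb P\Big(Y_1,\dots,Y_r\le\sqrt{\tfrac{\kappa}{r(r-1)}}\Big).$$
The number $\theta_r$ is the solid angle at a vertex of the regular $(r-1)$-simplex, as a fraction of the whole sphere.

**Theorem 1.** Fix $r\ge2$ and let $n$ be large with $rn$ even. Over all $((r-1)n+1)$-regular graphs on $rn$ vertices, the minimum proportion of vertex subsets inducing a graph with a $K_r$-factor is
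$$\frac1r\,\Theta\Big(\frac2{\sqrt n}\Big)+O\Big(\frac1n\Big).$$
In particular, every such graph has more than $\frac{\theta_r}{r}2^{rn}$ such subsets, and the constant $\theta_r/r$ is best possible. Every minimiser is obtained from the complete $r$-partite graph with parts of sizes $n+r-1,n-1,\dots,n-1$ by adding an $r$-regular graph on the largest part.

If $rn$ is odd, there are no such graphs. The first three constants are
$$\frac{\theta_2}2=\frac14,\qquad \frac{\theta_3}3=\frac1{18},\qquad \frac{\theta_4}4=\frac{\arccos(23/27)}{16\pi}\approx0.01097,$$
the first being essentially due to [1]. For $r=3$ the previous lower bound was about $2\cdot10^{-8}$. In general $\theta_r/r=r^{-r/2}e^{O(r)}$, against the previous $r^{-2r}e^{O(r)}$.

For the general problem, fix $r\ge2$ and $p\in(0,1)$, and put $\lambda=p/(1-p)$. Let $S$ contain each vertex of $G$ independently with probability $p$, and set
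$$f(G)=\mathbb P(G[S]\text{ has a }K_r\text{-factor}).$$
Throughout, $(1-1/r)N<d<N$ and $Nd$ is even. We write
$$n=N/r,\qquad D=N-d,\qquad k=N-rD=rd-(r-1)N\ge1.$$
Here $n$ need not be an integer. Let $f(N,d)$ be the minimum of $f(G)$ over all $d$-regular graphs on $N$ vertices.

**Theorem 2.** As $N\to\infty$, uniformly in $d$,
$$f(N,d)=\frac1r\min\Big\{\Theta\Big(k\sqrt{\tfrac{\lambda}{rN}}\Big),\ \Psi(\lambda k)\Big\}+o(1).$$

Let $\kappa_r$ be the unique solution of $\Psi(\kappa_r)=\theta_r$. We will show that $\kappa_r<r(r-1)/(r+2)$.

Let $\mathcal G(N,d)$ be the family of $d$-regular graphs on $N$ vertices that have $r-1$ disjoint independent sets $B_2,\dots,B_r$ of size $D$. In such a graph each of these sets is completely joined to all other vertices, and the set $B_1$ of the remaining $D+k$ vertices induces a $k$-regular graph. For any disjoint $D$-sets $B_2,\dots,B_r$ in an $N$-set, put
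$$f^*(N,d)=\mathbb P\big(r\text{ divides }|S|,\text{ and }|S\cap B_i|\le|S|/r\text{ for }2\le i\le r\big).$$

**Theorem 3.** Fix $K>0$. Suppose that $N$ is large and $\kappa_r/\lambda<k\le K\sqrt N$. Then every $G\in\mathcal G(N,d)$ satisfies
$$f^*(N,d)-e^{-\Omega(N)}\le f(G)\le f^*(N,d),$$
and every other $d$-regular graph $G$ on $N$ vertices satisfies $f(G)>f^*(N,d)$.

The threshold $\kappa_r$ cannot be lowered. For fixed $k$ with $\lambda k<\kappa_r$, the second construction of Section 3 beats $\mathcal G(N,d)$ by a constant factor. We do not determine which members of $\mathcal G(N,d)$ optimise the exponentially small term.

### Method and tools

Section 4 reduces the existence of a $K_r$-factor to conditions on matchings in at most $r$ almost independent sets. In the main case these conditions say, in the limit, that $Y$ lies in a certain regular simplex. Section 5 shows that the regularity of $G$ imposes a sharp quadratic constraint on this simplex. Section 2 minimises Gaussian measure under that constraint.

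The partition and balancing in Section 4 follow the stability scheme of [2, 5]. The double counting in Lemmas 5 and 9, and the sampling of a subgraph of controlled maximum degree in Lemma 8, develop ideas from [1]. Apart from textbook results, we use only the following theorem.

**Theorem A** (Gan, Han and Hu [2, Theorem 2.2]). Let $t\ge3$ and let $\gamma>0$ be sufficiently small. There is $\alpha>0$ such that the following holds for large $h$. If a graph on $th$ vertices has minimum degree at least $(t-1-\alpha)h$, and every set of $h$ vertices spans at least $\gamma h^2$ edges, then it has a $K_t$-factor.

We write $\nu$ for the matching number and $d(v,X)$ for the number of neighbours of $v$ in $X$. We write $e(X,X')$ for the number of ordered adjacent pairs in $X\times X'$.

## 2. A Gaussian inequality

For $x\in[0,\infty)^r$ put
$$F(x)=\mathbb P(Y_i\le x_i\text{ for all }i),\qquad q(x)=\sum_{i\ne j}x_ix_j=\Big(\sum_ix_i\Big)^2-|x|^2.$$

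**Proposition 4.**

(a) $\kappa_r<\kappa^*:=r(r-1)/(r+2)$.

(b) If $x\in[0,\infty)^r$ and $q(x)=\kappa>0$, then $F(x)\ge\Psi(\kappa)$ or $F(x)>\theta_r$.

*Proof.* The notation introduced in this proof is local to it. Let $m=r-1$, $\sigma=\sum x_i$ and $z=m\sigma^2/r$. The point $\bar x=(\sigma/r)\mathbf 1$ satisfies $F(\bar x)=\Psi(z)$ and $|x-\bar x|^2=z-\kappa$.

**Basic estimates.** The vector $Y$ is a standard Gaussian on the hyperplane $\Pi=\{y:\sum y_i=0\}$. Let $\Delta$ be the standard simplex in $\mathbb R^r$, and let $\omega$ be uniform on $\Delta$. Since $\{y\in\Pi:y\le x\}=x-\sigma\Delta$,
$$F(x)=c\,\sigma^m\,\mathbb E\,e^{-|x-\sigma\omega|^2/2},\qquad c=(2\pi)^{-m/2}\sqrt r/m!.$$
Put $\zeta=\frac rm|\omega-\mathbf 1/r|^2$ and $C=c(r/m)^{m/2}$. From $\mathbb E|\omega|^2=2/(r+1)$ we get $\mathbb E\zeta=1/(m+2)$. Also $\Psi(z)=Cz^{m/2}\,\mathbb Ee^{-z\zeta/2}$. By Jensen's inequality, and because $\zeta$ and $e^{-z\zeta/2}$ are negatively correlated,
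$$Cz^{m/2}e^{-z/(2m+4)}\le\Psi(z)\le Cz^{m/2},\qquad(\log\Psi)'(z)\ge\frac m{2z}-\frac1{2m+4}.\tag{1}$$
Next, $|x-\sigma\omega|^2=z-\kappa+z\zeta-2\sigma\langle x-\bar x,\omega\rangle$. By symmetry, the last term has mean zero given $\zeta$. Jensen's inequality therefore gives
$$F(x)\ge e^{-(z-\kappa)/2}\,\Psi(z).\tag{2}$$
This holds also when $\kappa=0$.

The function $F$ is symmetric, and it is log-concave by Prékopa's theorem. Hence
$$F(x)\ge F(x')\quad\text{whenever }x'\text{ majorises }x,\tag{3}$$
since $x$ is then a convex combination of permutations of $x'$.

Write the points of the cone $\mathcal K=\{y\in\Pi:y_2,\dots,y_r\le0\}$ as $(\tau,-\tau w)$, where $\tau\ge0$ and $w=(w_2,\dots,w_r)$ lies in the standard simplex of $\mathbb R^m$. The part with $\tau\le1$ is $\mathbf e_1-\Delta$. So, with $w$ uniform, every measurable $\psi\ge0$ satisfies
$$\mathbb E[\psi(Y);Y\in\mathcal K]=cm\,\mathbb E_w\int_0^\infty\tau^{m-1}e^{-\tau^2(1+|w|^2)/2}\,\psi(\tau,-\tau w)\,d\tau.\tag{4}$$
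Note that $r/m\le1+|w|^2\le2$.

**Proof of (a).** By (4), $\theta_r\le C(m/r)^mM$, where $M=2^{m/2}\Gamma(m/2+1)$. For even $m$ we have $M^2=(2\cdot4\cdots m)^2$, and for odd $m$ we have $M^2=\frac\pi2(3\cdot5\cdots m)^2$. In both cases $M^2$ is a product of $m$ numbers whose sum is less than $m(m+2)/2+1/10$. By AM–GM,
$$M^{2/m}<\frac{m+2}2+\frac1{10m}\le\frac{r^3}{m(m+4)},$$
where the last inequality is equivalent to $m^3-2m+2\ge(m+4)/5$. Thus $(\theta_r/C)^{2/m}<mr/(m+4)$.

On the other hand $\kappa^*=mr/(m+3)$, so (1) gives
$$\Big(\frac{\Psi(\kappa^*)}C\Big)^{2/m}\ge\frac{mr}{m+3}\exp\Big(-\frac{m+1}{(m+2)(m+3)}\Big)\ge\frac{mr}{m+3}\Big(1-\frac1{m+4}\Big)=\frac{mr}{m+4}.$$
Hence $\Psi(\kappa^*)>\theta_r$, which proves (a).

**Proof of (b).**

*Case 1: $\sigma^2\le r$.* Here $\kappa\le z\le m$. If $\kappa\le\kappa^*$, then $z+\kappa\le2m(m+2)/(m+3)$. Using (1), (2) and $\log(z/\kappa)\ge2(z-\kappa)/(z+\kappa)$, we get
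$$\log\frac{F(x)}{\Psi(\kappa)}\ge(z-\kappa)\Big(\frac m{z+\kappa}-\frac{m+3}{2(m+2)}\Big)\ge0.$$
If $\kappa>\kappa^*$, scale $x$ down until $q(x)=\kappa^*$. This shows $F(x)\ge\Psi(\kappa^*)>\theta_r$.

*Case 2: $\sigma^2\ge r$ and $\kappa\le m/4$.* By (3), (2), (1) and $e^{4/3}<4$,
$$F(x)\ge F(\sigma\mathbf e_1)\ge F(\sqrt r\,\mathbf e_1)\ge e^{-m/2}\Psi(m)\ge C(me^{-4/3})^{m/2}\ge C(m/4)^{m/2}\ge\Psi(\kappa).$$

*Case 3: $\sigma^2\ge r$ and $\kappa\ge m/4$.* Put $\varepsilon=m/(8\sigma)\le\sigma/8$. Since
$$m/4\le\sigma^2-(\max x_i)^2\le2\sigma(\sigma-\max x_i),$$
the vector $x'=(\sigma-\varepsilon,\varepsilon,0,\dots,0)$ majorises $x$. It therefore suffices to show that $F(x')>\theta_r$.

The simplex $\{y\in\Pi:y\le x'\}$ is the translate of $\{y\in\mathcal K:y_1\le\sigma\}$ by $\varepsilon(\mathbf e_2-\mathbf e_1)$. At the point $(\tau,-\tau w)$, this translation multiplies the Gaussian density by
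$$\exp\big(\varepsilon\tau(1+w_2)-\varepsilon^2\big)\ge1+\varepsilon\tau(1+w_2)-\varepsilon^2.$$
Given $|w|$, the mean of $1+w_2$ is $r/m$. Substitute $\tau=\sigma u$ in (4), and put $\Lambda=\sigma^2(1+|w|^2)\in[r^2/m,\,2\sigma^2]$. We obtain
$$F(x')-\theta_r\ge cm\sigma^m\,\mathbb E_w\Big[e^{-\Lambda/2}\Big(\frac r8J_m-\varepsilon^2J_{m-1}-T\Big)\Big],\tag{5}$$
where
$$J_j=\int_0^1u^je^{\Lambda(1-u^2)/2}\,du,\qquad T=\int_1^\infty u^{m-1}e^{\Lambda(1-u^2)/2}\,du.$$

For $m\ge2$, the bound $u^{m-2}\le e^{(m-2)(u^2-1)/2}$ gives $T\le1/(\Lambda-m+2)\le1/4$. For $m=1$ we have $T\le1/\Lambda\le1/4$. Integration by parts gives $(j+1)J_j=1+\Lambda J_{j+2}$, so
$$\varepsilon^2J_{m-1}=\frac m{64\sigma^2}(1+\Lambda J_{m+1})\le\frac1{64}+\frac r{32}J_m.$$
Hence the inner bracket in (5) is at least $\frac3{32}\big(rJ_m-\frac{17}6\big)$.

By AM–GM, $4(j-1)m(m+j)\le j^2r^2$, and so $\Lambda/(m+j)\ge4(j-1)/j^2$. Iterating the recurrence and using this for $j=3,5,7,9$, we get
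$$rJ_m\ge1+\frac89\Big(1+\frac{16}{25}\Big(1+\frac{24}{49}\Big(1+\frac{32}{81}\Big)\Big)\Big)>2.84>\frac{17}6.$$
So the right side of (5) is positive. ∎

Since $\theta_r\ge F(\sqrt r\,\mathbf e_1)$, the proof also gives $C(m/4)^{m/2}\le\theta_r\le Cm^{m/2}$. Hence $\theta_r=r^{-r/2}e^{O(r)}$.

## 3. Two constructions

For a vertex set $A$, let
$$\phi(A)=|S\cap A|-|S|/r-p(|A|-n).$$
This variable has mean zero and variance $O(n)$. We use the central limit theorem in the following form.

**(CLT)** If $A_1,\dots,A_j$ are disjoint sets of size $n+o(n)$, then the vector $\big(\phi(A_i)/\sqrt{p(1-p)n}\big)_{i\le j}$ and the residue $|S|\bmod r$ converge jointly in distribution to $(Y_1,\dots,Y_j)$ and an independent uniform residue.

Indeed, the covariances tend to $\mathbf 1_{i=i'}-1/r$. For the residue, expose a fixed set of $\lfloor\log N\rfloor$ vertices last. These change the vector by $o(1)$ and make the residue asymptotically uniform.

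To prove Theorems 2 and 3, it suffices to show that every sequence of instances with $N\to\infty$ has a subsequence on which the conclusion holds. So from now on we assume that $k$ is constant or tends to infinity, and that
$$k\sqrt{\lambda/(rN)}\to a\in[0,\infty].$$
We set $\Theta(\infty)=1$, and we read $\Psi(\lambda k)$ as $1$ if $k\to\infty$.

If $G[S]$ has a $K_r$-factor, then $r$ divides $|S|$, and $|S\cap B|\le|S|/r$ for every independent set $B$. Both upper bounds come from this observation.

**First construction.** Since $Nd$ is even, so is $N(D-1)$, and hence so is $(D+k)(D-1)$. Thus there is a $(D-1)$-regular graph on $D+k$ vertices. Its complement is $k$-regular, so $\mathcal G(N,d)$ is nonempty. Every $G\in\mathcal G(N,d)$ satisfies
$$f(G)\le f^*(N,d)\le\Theta(a)/r+o(1).\tag{6}$$
This follows from (CLT) if $a<\infty$, and from divisibility alone if $a=\infty$. For $a<\infty$ the second inequality is an equality.

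**Second construction.** Let $k$ be constant, and put $b=\lceil\sqrt{kD/(r(r-1))}\,\rceil$. We construct the complement of $G$, which must be $(D-1)$-regular.

Take $r$ disjoint cliques of size $D-b$ and a set $C$ of $c=k+rb$ further vertices. Join each clique vertex to $b$ vertices of $C$, going cyclically round $C$. The degrees still required at the vertices of $C$ differ by at most one and have even sum. Their average is
$$D-1-\frac{rb(D-b)}c=\frac{kD+rb^2}c-1.$$
This lies in $[0,c-1]$, because $c\le kD+rb^2\le r^2b^2\le c^2$.

Some graph on $C$ has these degrees. To see this, take a graph with the required number of edges that minimises the sum of the squared degrees. Its degrees differ by at most one, since otherwise we could move an edge from a vertex of larger degree to one of smaller degree.

The resulting $d$-regular graph $G$ has $r$ disjoint independent sets of size $D-b$. By (CLT),
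$$f(G)\le\Psi(\lambda k)/r+o(1).\tag{7}$$
Together, (6) and (7) prove the upper bound in Theorem 2.

## 4. A criterion for a $K_r$-factor

Consider any sequence of $d$-regular graphs $G=(V,E)$ with $N\to\infty$. All asymptotic notation refers to this sequence and is uniform over vertices. Let $T(v)$ be the set of non-neighbours of $v$, including $v$ itself. Then $|T(v)|=D<n$, and for every set $X$,
$$|T(v)\setminus X|=D-|X|+d(v,X).\tag{8}$$

### The partition

Call a sequence of sets $X$ *sparse* if $|X|=n+o(n)$ and $e(X,X)=o(n^2)$. Let $s\le r$ be the largest number of disjoint sparse sets $A^0_1,\dots,A^0_s$ that exist along some subsequence, and pass to that subsequence. Put $t=r-s$ and $R=V\setminus\bigcup_{i\le s}A_i^0$. Then $R$ contains no sparse set along any subsequence.

Suppose that $t=2$ and that, along some subsequence, $R$ has a partition into sets $A^0_{r-1},A^0_r$ of size $n+o(n)$ with $e(A^0_{r-1},A^0_r)=o(n^2)$. Then we pass to that subsequence and call this the *split case*.

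Let $I=[r]$ in the split case and $I=[s]$ otherwise. Put $i^*=i$ for $i\le s$. In the split case also put $(r-1)^*=r$ and $r^*=r-1$. By (8),
$$\sum_{v\in A_i^0}|T(v)\setminus A^0_{i^*}|=o(n^2)\qquad(i\in I).\tag{9}$$
If $I\neq\emptyset$, then (8) also gives $D=n-o(n)$. It follows that $t\ne1$, since for $t=1$ equations (8) and (9) would show that $R$ is sparse.

Fix $\beta=p/(10r)$ and define
$$A_i=\{v\in V:d(v,A^0_{i^*})\le\beta n\}\qquad(i\in I).$$
These sets are disjoint because $|T(v)|<n$. We have $|A_i^0\setminus A_i|=o(n)$ by Markov's inequality, and $|A_i\setminus A_i^0|=o(n)$ by (9) applied to $i^*$. Hence, using (8), the following hold for $i\in I$.

* **(P1)** If $v\in A_i$, then $d(v,A_{i^*})$ and $|T(v)\setminus A_{i^*}|$ are both at most $\beta n+o(n)$.
* **(P2)** If $v\notin A_i$, then $d(v,A_{i^*})\ge\beta n-o(n)$.

Put $A_0=V\setminus(A_1\cup\dots\cup A_s)$, so that $|A_0|=tn+o(n)$. We call $A_0,A_1,\dots,A_s$ the *blocks*. By (9), only $o(n^2)$ pairs of vertices in different blocks are non-adjacent. So there is a set $W_0$ of $o(n)$ vertices such that every other vertex has $o(n)$ non-neighbours outside its block. Define $Z\subseteq A_0$ by
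$$Z=\begin{cases}A_0&\text{if }t=0,\\ A_0\setminus(A_{r-1}\cup A_r)&\text{in the split case},\\ A_0\cap W_0&\text{otherwise},\end{cases}$$
and let $W=W_0\cup Z$. Then $|W|=o(n)$, and the following holds.

* **(P3)** A vertex outside $Z$ has at most $\beta n+o(n)$ non-neighbours outside its block. A vertex outside $W$ has $o(n)$ such non-neighbours.

### Typical sets

Write $U_i=S\cap A_i$. Call $S$ *typical* if it has the following three properties.

* **(T1)** $|S\cap X|=p|X|\pm n^{2/3}$ whenever $X$ is an intersection of at most two of the sets $V$, $A_i$ $(i\in I\cup\{0\})$ and $T(v)$ $(v\in V)$.
* **(T2)** $e(S\cap T(u),S\cap T(v))=p^2e(T(u),T(v))\pm n^{5/3}$ for all $u,v\in V$.
* **(T3)** In the split case, $S$ contains a vertex of $Z$, or both ends of an edge between $A_i$ and $A_{i^*}$ for some $i\in I$.

**Lemma 5.** $S$ is typical with probability $1-o(1/n)$.

*Proof.* For (T1) and (T2), use the bounded differences inequality and a union bound.

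For (T3), take a maximal matching among the edges in question. Let $C$ consist of its vertices together with $Z$, and let $c=|C|$. It suffices to show that $c\ge\sqrt D$, since then (T3) fails with probability $e^{-\Omega(\sqrt n)}$.

Suppose that $c<\sqrt D$. The sets $A_i'=A_i\setminus C$, $i\in[r]$, are nonempty and partition $V\setminus C$. For $v\in A_i'$ we have $A'_{i^*}\subseteq T(v)$, so each $A_i'$ has size at most $D$. Counting non-adjacent pairs between $C$ and $V\setminus C$ gives
$$c(D-c)\le\sum_i|A_i'|\,(D-|A'_{i^*}|)\le D\big(rD-(N-c)\big)=D(c-k).$$
Thus $c^2\ge kD$, a contradiction. ∎

**Lemma 6.** Let $S$ be typical. Along no subsequence are there sets $X,X'\subseteq U_0$ of size at least $pn-o(n)$ with $e(X,X')=o(n^2)$ such that either

(a) $X=X'$, or

(b) $X\cap X'=\emptyset$, $t=2$, and we are not in the split case.

*Proof.* Suppose such sets exist. Choose $u\in X$ and $v\in X'$ with $d(u,X')=o(n)$ and $d(v,X)=o(n)$, taking $u=v$ in case (a). Since $|S\cap T(u)|\le pn+o(n)$, the sets $S\cap T(u)$ and $X'$ differ in $o(n)$ vertices. The same holds for $S\cap T(v)$ and $X$.

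By (T1) and (T2), the sets $T(u)\cap R$ and $T(v)\cap R$ have size $n-o(n)$, and $e(T(u),T(v))=o(n^2)$. In case (a), $T(u)\cap R$ is a sparse subset of $R$. In case (b), (T1) gives $|T(u)\cap T(v)|=o(n)$, so the partition $(R\cap T(u),R\setminus T(u))$ puts us in the split case. Both are contradictions. ∎

**Lemma 7.** Let $N$ be large and let $S$ be typical, with $|S|=rh$ for an integer $h$. Suppose that
$$|U_i|-\nu(G[U_i])\le h\qquad\text{for all }i\in[s],$$
with strict inequalities in the split case. Then $G[S]$ has a $K_r$-factor.

*Proof.* We argue along an arbitrary sequence of such sets $S$. Note that $h=pn+o(n)$, and that every vertex has at most $h+o(n)$ non-neighbours in $S$. The *profile* of a subset of $S$ is the vector of its intersection sizes with $U_0,\dots,U_s$. Let $\mathbf t=(t_0,\dots,t_s)=(t,1,\dots,1)$.

**Extending cliques.** A *seed* is a clique $Q\subseteq U_i$, where $0\le i\le s$, such that $Q\cap Z=\emptyset$ or $|Q\cap W|\le1$. Let $\mathbf b$ be a vector of nonnegative integers with sum $r$, such that $b_j\le t_j$ for $j\ne i$ and $|Q|\le b_i\le\max(|Q|,t_i)$. We claim that $Q$ extends to a $K_r$ of profile $\mathbf b$, with the new vertices avoiding $W$ and any prescribed set of $o(n)$ vertices.

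Add the vertices one at a time. When we add a vertex of $U_j$, the current clique has fewer than $t_j$ vertices in $U_j$.

* Suppose $j\ge1$. If the clique avoids $Z$, then by (P3) it has at least $h-r\beta n-o(n)$ common neighbours in $U_j$. Otherwise it has exactly one vertex in $W$, and (P2), (P3) and (T1) give at least $p\beta n-o(n)$ common neighbours.
* Suppose $j=0$. The vertices of the clique outside $U_0$ are not in $Z$. So there are at least $th-(t-1)h-r\beta n-o(n)$ common neighbours in $U_0$.

In each case there are $\Omega(n)$ choices, which proves the claim.

If $t\ge2$, there is also a $K_{t+1}$ in $U_0\setminus W$ avoiding any prescribed $o(n)$ vertices. Indeed, choose a $K_{t-1}$ greedily. It has at least $h-o(n)$ permitted common neighbours in $U_0$, and these span an edge by Lemma 6(a).

Put $\delta_i=|U_i|-t_ih$ for $0\le i\le s$. Then $\delta_i=o(n)$ and $\sum\delta_i=0$. For $i\in[s]$, the hypothesis gives a matching $M_i$ in $G[U_i]$ with $\max(\delta_i,0)$ edges.

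**Step 1: a parity switch, in the split case only.** We find two families $\mathcal T_0,\mathcal T_1$, each consisting of at most two disjoint copies of $K_r$ and avoiding all the $M_i$. Each family will have total profile a multiple of $\mathbf t$. The two families will cover the same vertices of $Z$, and will cover numbers of vertices of $U_{r-1}$ of different parity. By (T3), one of the following cases applies.

* *There is $z\in S\cap Z$.* By (P2) and (T1), $z$ has neighbours $v_0\in U_{r-1}\setminus W$ and $v_1\in U_r\setminus W$. Let $\mathcal T_j$ consist of an extension of $zv_j$ with profile $\mathbf t$.
* *There is an edge between $U_{r-1}$ and $U_r$.* Let $\mathcal T_0=\emptyset$, and let $\mathcal T_1$ consist of an extension of this edge with profile $\mathbf t$.
* *There is an edge inside $U_i$ for some $i\in[s]$.* Together with the strict hypothesis, this gives $\nu(G[U_i])\ge\max(\delta_i,0)+1$. So we may choose $M_i$ together with one further edge disjoint from it. Extend that edge to profile $\mathbf t+\mathbf e_i-\mathbf e_0$. This clique has one vertex in $U_0$, lying in one of $U_{r-1},U_r$. By (P1) the other set contains a triangle, which we extend to a disjoint clique of profile $\mathbf t-\mathbf e_i+\mathbf e_0$. These two cliques form $\mathcal T_1$, and $\mathcal T_0=\emptyset$.

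Reserve the vertices of both families.

**Step 2: balancing.** Write $(\delta_0,\dots,\delta_s)$ as a sum of $o(n)$ vectors $\mathbf e_i-\mathbf e_j$ with $\delta_i>0>\delta_j$. For each summand choose a seed as follows, with all seeds disjoint and unreserved:

* if $i\ge1$, take an edge of $M_i$;
* if $i=0$ and $t\ge2$, take a $K_{t+1}$ in $U_0\setminus W$;
* if $i=0$ and $t=0$, take a vertex of $U_0$.

Extend these seeds to disjoint cliques with the respective profiles $\mathbf t+\mathbf e_i-\mathbf e_j$, avoiding the reserved vertices. If $t=0$, then $\delta_0=|U_0|$, so $j=0$ never occurs and all of $S\cap Z$ is now covered. If $t\ge2$, cover each unreserved vertex of $S\cap Z$ by a further disjoint clique of profile $\mathbf t$.

In the split case, finally add whichever of $\mathcal T_0,\mathcal T_1$ leaves an even number of vertices of $U_{r-1}$ uncovered. The uncovered sets $U_i'\subseteq U_i$, $0\le i\le s$, now avoid $Z$ and have sizes $t_ih'$ for some integer $h'=h-o(n)$.

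**Step 3: a $K_t$-factor of $G'=G[U_0']$ when $t\ge2$.** The graph $G'$ has minimum degree at least $(t-1)h'-o(n)$. If $t\ge3$, apply Theorem A, whose remaining hypothesis follows from Lemma 6(a).

In the split case, $U_0'\cap U_{r-1}$ and $U_0'\cap U_r$ both have even size. Each spans a perfect matching by (P1) and Dirac's theorem.

Now let $t=2$ in the non-split case, and suppose $G'$ has no perfect matching. By Tutte's theorem, there is a set $X$ such that $G'-X$ has at least $|X|+2$ components. If $X=\emptyset$, two of the components contradict Lemma 6(b). Otherwise, a vertex in a smallest component shows that
$$h-o(n)\le|X|+\frac{2h}{|X|+2}.$$
This gives first $|X|\ge h/3-o(n)$ and then $|X|\ge h-o(n)$. Taking one vertex from each component gives an independent set that contradicts Lemma 6(a).

**Step 4: completion.** We now have $h'$ disjoint copies of $K_t$, which are empty sets if $t=0$. Extend them into $U_1',\dots,U_s'$ in turn. At stage $j$, join a current clique to a vertex of $U_j'$ if that vertex is adjacent to the whole clique. By (P3), this balanced bipartite graph has minimum degree at least $h'-r\beta n-o(n)\ge h'/2$. It has a perfect matching by Hall's theorem. ∎

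## 5. Matchings in the sparse blocks

Let $L=\lceil n^{1/5}\rceil$. For a subgraph $\Gamma$ of $G$, let $\mu(\Gamma)$ be the maximum total weight of a fractional matching of $\Gamma$ in which every edge has weight at most $1/L$.

**Lemma 8.** Let $A=V(\Gamma)$ and $\mu=\mu(\Gamma)$.

(i) If $\Gamma$ has a subgraph with $M$ edges and maximum degree at most $\Delta$, where $\Delta\ge L$, then $\mu\ge M/\Delta$. Also, $\mu$ is at most the size of any vertex cover of $\Gamma$.

(ii) There are $P,Q\subseteq A$ with $2\mu=|A\setminus P|+|A\setminus Q|+e_\Gamma(P,Q)/L$.

(iii) For every $y>0$, with probability at least $1-2\mu/(py)^2-o(1/n)$,
$$\nu(\Gamma[S\cap A])\ge(p-o(1))\mu-y.$$

*Proof.* For (i), give each edge of the subgraph weight $1/\Delta$. The second assertion holds for every fractional matching.

For (ii), form a network with two copies $v',v''$ of each $v\in A$. Include arcs of capacity $L$ from the source to each $v'$ and from each $v''$ to the sink. For each edge $uv$, include arcs $u'v''$ and $v'u''$ of capacity $1$.

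An admissible fractional matching gives a flow, by sending $L$ times the weight of each edge along both of its arcs. Conversely, a flow gives an admissible fractional matching, by adding the flows on the two arcs and dividing by $2L$. So the maximum flow has value $2L\mu$. The cuts have capacities $L|A\setminus P|+L|A\setminus Q|+e_\Gamma(P,Q)$ for $P,Q\subseteq A$, and (ii) follows from the max-flow min-cut theorem.

For (iii), an integral maximum flow gives a multigraph on the edges of $\Gamma$ with $2L\mu$ edges, multiplicity at most $2$ and maximum degree at most $2L$. Restrict it to $S$. By Hoeffding's inequality, with probability $1-o(1/n)$ the restriction has maximum degree at most $2pL+L^{2/3}$.

The number of edges in the restriction has mean $2p^2L\mu$ and variance at most $8L^2\mu$. By Chebyshev's inequality it is at least $2pL(p\mu-y)$, except with probability at most $2\mu/(py)^2$. By Vizing's theorem for multigraphs, these edges split into at most $2pL+L^{2/3}+2$ matchings. Take the largest. ∎

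For $i\in[s]$ define
$$\mu_i=\mu(G[A_i]),\qquad x_i=D-|A_i|+\mu_i.$$
The graph $G[A_i]$ has minimum degree at least $|A_i|-D$. By (P1) its maximum degree is at most $|A_i|/4$. So Lemma 8(i) gives $\mu_i\ge2(|A_i|-D)$, and therefore
$$x_i\ge\mu_i/2\ge0.\tag{10}$$

The next lemma is the sharp constraint imposed by regularity.

**Lemma 9.** Suppose that $t=0$ and $\sum_ix_i=o(n^{4/5})$. Then
$$(1-o(1))\,kn\le k^2+2k\sum_ix_i+q(x).$$

*Proof.* Take $P_i,Q_i\subseteq A_i$ from Lemma 8(ii). Put
$$J_i=P_i\cup Q_i,\qquad b_i=D-|J_i|,\qquad w_i=|P_i\triangle Q_i|,\qquad e_i=e(P_i,Q_i).$$
By (10), $e_i\le2L\mu_i=o(n)$ and $|P_i\cap Q_i|\ge|A_i|-2\mu_i=n-o(n)$. Moreover,
$$\sum_{v\in P_i\cap Q_i}d(v,J_i)=e(P_i\cap Q_i,\,Q_i)+e(P_i\setminus Q_i,\,P_i\cap Q_i)\le e_i.$$
So some vertex has no neighbour in $J_i$, which gives $b_i\ge0$. Consequently
$$y_i:=b_i+w_i/2=x_i-e_i/(2L)\in[0,x_i].$$

Let $C=V\setminus\bigcup J_i$, and put $c=|C|=k+\sum b_i$ and $w=\sum w_i$. We count non-adjacent pairs between $C$ and $V\setminus C$. There are at least $c(D-c)$ of them. By (8), a vertex $v\in P_i\cap Q_i$ lies in at most $b_i+d(v,J_i)$ such pairs. A vertex of $P_i\triangle Q_i$ lies in at most $c$. Hence
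$$c(D-c)\le\sum_i(D-b_i-w_i)b_i+wc+o(n).$$
Rearranging gives
$$kD-o(n)\le c^2+wc-\sum_ib_i(b_i+w_i)=\Big(k+\sum_iy_i\Big)^2-\sum_iy_i^2-\frac14\Big(w^2-\sum_iw_i^2\Big).$$
The right side is at most $k^2+2k\sum y_i+q(y)$. The lemma follows because $0\le y_i\le x_i$ and $D=n-o(n)$. ∎

## 6. Proof of Theorem 2

Pass to a subsequence on which $x_i\sqrt{\lambda/n}\to\xi_i\in[0,\infty]$ for each $i\in[s]$. The first assertion of the next proposition, together with (6) and (7), proves Theorem 2.

**Proposition 10.** We have $\liminf rf(G)\ge\min\{\Theta(a),\Psi(\lambda k)\}$. If moreover $a<\infty$ and $\lambda k>\kappa_r$, then $\liminf rf(G)>\Theta(a)$ unless, after relabelling,
$$t=0,\qquad\xi_1=\infty,\qquad\xi_2=\dots=\xi_r=0.\tag{11}$$

*Proof.* Write $\nu_i=\nu(G[U_i])$. From the definitions,
$$|U_i|-\nu_i-|S|/r=\phi(A_i)-p(x_i+k/r)+(p\mu_i-\nu_i).\tag{12}$$
Apply Lemma 8(iii) with $y=\mu_i^{2/3}+n^{1/3}$. By (10), with probability $1-o(1)$ the last term of (12) is at most $o(x_i+\sqrt n)$. Lemmas 5 and 7 and (CLT) now give
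$$\liminf rf(G)\ge\mathbb P\big(Y_i<\xi_i+a\text{ for all }i\in[s]\big).\tag{13}$$

If $a=\infty$, the right side is $1$. So let $a<\infty$. The variables $Y_i$ are exchangeable, and any $r-1$ of them have an everywhere positive joint density. There are three cases.

* If $t\ge2$, then (13) has at most $r-2$ constraints, so its right side exceeds $\Theta(a)$.
* If $t=0$ and some $\xi_i$ is infinite, say $\xi_1$, then the right side is at least $\Theta(a)$. Equality holds only if $\xi_2=\dots=\xi_r=0$.
* If $t=0$ and all $\xi_i$ are finite, then $k$ and all $x_i$ are $O(\sqrt n)$. Lemma 9 shows that $k$ is bounded. So $k$ is constant and $a=0$, and Lemma 9 then gives $q(\xi)\ge\lambda k$. The right side of (13) is $F(\xi)$. By Proposition 4(b), either $F(\xi)\ge\Psi(\lambda k)$ or $F(\xi)>\theta_r$. When $\lambda k>\kappa_r$, both alternatives give $F(\xi)>\theta_r=\Theta(a)$. ∎

## 7. The extremal graphs

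### Proof of Theorem 3

Here $a<\infty$. Write $f^*=f^*(N,d)$.

**Graphs in $\mathcal G(N,d)$.** The upper bound is (6). By Vizing's theorem, the $k$-regular graph $G[B_1]$ has a matching with at least $n/4$ edges. So with probability $1-e^{-\Omega(n)}$,
$$\nu(G[S\cap B_1])\ge p^2n/8\ge|S\cap B_1|-|S|/r.$$
Suppose that this holds together with the event defining $f^*$, and write $|S|=rh$. Then $|S\cap B_1|=h+\delta$, where $\delta=\sum_{i\ge2}(h-|S\cap B_i|)\ge0$.

Partition $S\cap B_1$ into $\delta$ edges and $h-\delta$ single vertices. Label the edges so that exactly $h-|S\cap B_i|$ of them have label $i$, for each $i\ge2$. Then add one vertex of $S\cap B_i$ to every piece not labelled $i$. This gives a $K_r$-factor, so $f(G)\ge f^*-e^{-\Omega(N)}$.

**Graphs outside $\mathcal G(N,d)$.** Suppose for a contradiction that there is a sequence of graphs $G\notin\mathcal G(N,d)$ with $f(G)\le f^*$. By (6) and Proposition 10, we may assume (11). Put
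$$\ell=\max\Big\{1,\ \max_{i\ge2}\lceil x_i/2\rceil\Big\}=o(\sqrt n).$$
We show that, compared with $f^*$, the blocks $A_2,\dots,A_r$ gain probability $\Omega(\ell/\sqrt n)$, while $A_1$ loses only $o(\ell/\sqrt n)$.

*The loss.* Let $\mathcal B$ be the event that $|U_1|-\nu_1>|S|/r$. Apply Lemma 8(iii) with $y=px_1/4$, and Chebyshev's inequality to $\phi(A_1)$. By (10) and (12),
$$\mathbb P(\mathcal B)=O(n/x_1^2)+o(1/n).$$
If $x_1\ge n^{7/9}$, this is $o(1/\sqrt n)$. Otherwise Lemma 9 applies. Since $k$ and $\ell$ are $O(x_1)$, it gives $kn=O((k+\ell)x_1)=O(k\ell x_1)$. Hence $n/x_1^2=O(\ell^2/n)$. In both cases
$$\mathbb P(\mathcal B)=o(\ell/\sqrt n).\tag{14}$$

*The other blocks.* Let $i\ge2$, so that $\mu_i=o(\sqrt n)$ by (10). Let $H_i$ be the set of vertices of degree greater than $\sqrt n$ in $G[A_i]$, and put $A_i'=A_i\setminus H_i$.

Take any $j\le\sqrt n$ vertices of $H_i$, and $\lceil\sqrt n\rceil$ edges of $G[A_i]$ at each of them. This gives at least $j\sqrt n/2$ edges with maximum degree at most $3\sqrt n$. So $j\le6\mu_i$ by Lemma 8(i), and hence $|H_i|=o(\sqrt n)$.

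Lemma 8(i) also shows that $G[A_i']$ has at most $\mu_i\sqrt n=o(n)$ edges. It therefore has an isolated vertex, so $|A_i'|\le D$. Define the nonnegative integer
$$\ell_i=D-|A_i'|+\nu(G[A_i']).$$
The vertex cover bound in Lemma 8(i) gives $\mu_i\le|H_i|+2\nu(G[A_i'])$, so $x_i\le2\ell_i$. The $\ell_i$ are not all zero, because $G\notin\mathcal G(N,d)$. After relabelling we may therefore assume that $\ell_2\ge\ell$.

Choose disjoint sets $B_i\supseteq A_i'$ of size $D$ for $2\le i\le r$, and let $B_1$ be the set of remaining vertices. Since $\ell_2\ge\ell$, we can choose $\ell$ disjoint *items*, each of which is a vertex of $B_2\setminus A_2'$ or an edge of $G[A_2']$. Let $g$ be the number of items contained in $S$. Then $\mathbb Eg\ge p^2\ell$. Write $X_i=|S\cap B_i|$.

With probability $1-o(1/n)$, for each $i\ge2$ every vertex of $H_i$ has at least $p\sqrt n/2$ neighbours in $S\cap A_i'$. We can then greedily match $S\cap H_i$ into $S\cap A_i'$, avoiding the items. This gives
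$$|U_2|-\nu_2\le X_2-g,\qquad|U_i|-\nu_i\le X_i\quad(i\ge3).$$
By Lemmas 5 and 7 and (14),
$$f(G)\ge\mathbb P\Big(r\text{ divides }|S|,\ \ X_2\le\tfrac{|S|}r+g,\ \ X_i\le\tfrac{|S|}r\ \ (i\ge3)\Big)-o(\ell/\sqrt n).\tag{15}$$

*The gain.* The event in (15) contains the event defining $f^*$. Condition on which vertices of the items lie in $S$. This exposes at most $2\ell$ vertices and determines $g$. The $X_i$ are then independent shifted binomial variables, with means $pn+O(\sqrt n)$ and variances of order $n$.

Fix $1\le j\le g$. Choose an integer $h\in[pn,pn+\sqrt n]$ and integer values $X_i\in[pn-\sqrt n,pn]$ for $i\ge3$. Set $X_2=h+j$ and $X_1=rh-\sum_{i\ge2}X_i$. This gives $\Omega(n^{(r-1)/2})$ outcomes. By the de Moivre–Laplace theorem, each has conditional probability $\Omega(n^{-r/2})$, uniformly in all the choices.

These outcomes lie in the event in (15) but not in the event defining $f^*$. Different values of $j$ give different outcomes. Summing over $j$ and averaging over the conditioning, we get
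$$f(G)\ge f^*+\Omega(\mathbb Eg/\sqrt n)-o(\ell/\sqrt n)>f^*.$$
This is a contradiction. ∎

### Proof of Theorem 1

Here $p=1/2$, $\lambda=1$, $D=n-1$ and $k=r$. By Proposition 4(a), $\lambda k>\kappa_r$. So Theorem 3 gives the structure of the minimisers, and shows that the minimum is within $e^{-\Omega(n)}$ of $f^*$. It remains to estimate $f^*$.

Let $X=(|S\cap B_i|)_{i\le r}$. Let $\varphi$ be the density of a vector $\tilde X$ of independent normal variables with means $|B_i|/2$ and variance $n/4$. Put $\rho=|v-\mathbb EX|/\sqrt n$ for $v\in\mathbb Z^r$. Since the binomial distributions are symmetric, Stirling's formula gives
$$\mathbb P(X=v)=\varphi(v)\Big(1+O\Big(\frac{1+\rho^4}n\Big)\Big)\qquad(\rho\le\log n).$$
The tails are negligible, so $\sum_{v\in\mathbb Z^r}|\mathbb P(X=v)-\varphi(v)|=O(1/n)$.

The integer points satisfying the conditions in the definition of $f^*$ are
$$v(h,u)=h\mathbf 1+\sum_{i\ge2}u_i(\mathbf e_1-\mathbf e_i),\qquad h\in\mathbb Z,\quad u_i\in\mathbb Z_{\ge0}.$$
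The linear map $(h,u)\mapsto v(h,u)$ has determinant $\pm r$.

Replace each value $\varphi(v(h,u))$ by the integral of $\varphi\circ v$ over the unit cube centred at $(h,u)$. The linear Taylor terms integrate to zero. The suprema of the second derivatives over these cubes sum to $O(1/n)$, because $\varphi$ is a fixed Gaussian density translated and dilated by $\sqrt n$. The cubes tile the region where all $u_i\ge-1/2$. Hence
$$f^*=\frac1r\,\mathbb P\Big(\tilde X_i-\frac1r\sum_j\tilde X_j\le\frac12\ \text{ for all }i\ge2\Big)+O(1/n).$$
The variables $\tilde X_i-\frac1r\sum_j\tilde X_j$, $i\ge2$, are jointly distributed as $-\frac12+\frac{\sqrt n}2Y_i$. Therefore
$$f^*=\frac1r\,\Theta\Big(\frac2{\sqrt n}\Big)+O(1/n).$$

Finally, $(Y_2,\dots,Y_r)$ has a positive continuous density. So $\Theta(2/\sqrt n)-\theta_r$ is $\Omega(n^{-1/2})$ and tends to zero. The minimum proportion therefore exceeds $\theta_r/r$ for large $n$, and converges to $\theta_r/r$. ∎

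## References

[1] N. Draganić, P. Keevash and A. Müyesser, *Cyclic subsets in regular Dirac graphs*, Int. Math. Res. Not. 2025, no. 14; arXiv:2503.01826.

[2] L. Gan, J. Han and J. Hu, *A parameterized algorithm for $K_r$-factors in graphs of high minimum degree*, arXiv:2307.08056.

[3] Z. Hunter, T. Liu, A. Milojević and B. Sudakov, *Cyclic subsets of tournaments*, arXiv:2508.03634.

[4] H. Liu, M. Niu, L. Wang and Z. Yan, *Tight staircase bounds for cyclic subsets below Dirac's threshold*, arXiv:2607.06551.

[5] W. Sun, S. Wei and D. Yang, *Clique factors in random samplings of regular graphs*, arXiv:2512.20287.
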